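\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumitem,hyperref}
\setlist[enumerate]{label={(\roman*)}}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\HC}{\widehat{\mathbf{C}}}
\newcommand{\HD}{\widehat{\mathbf{D}}}
\newcommand{\HG}{\widehat{\mathbf{G}}}
\newcommand{\HH}{\widehat{\mathbf{H}}}
\newcommand{\HK}{\widehat{\mathbf{K}}}
\newcommand{\NAE}{\mathbf{NAE}}
\newcommand{\PCSP}{\mathrm{PCSP}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Inf}{Inf}

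\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{Breaking the \textsc{1-in-3} vs.~\textsc{Not-All-Equal} promise\\ from both sides}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ciardo, Kozik, Krokhin, Nakajima, and \v{Z}ivn\'y classified the promise constraint satisfaction problems obtained from \textsc{1-in-3} vs.~\textsc{Not-All-Equal} by replacing one side with a symmetric rainbow-free structure. They asked what happens when both sides are replaced. We answer this question with a complete dichotomy. We also allow rainbow tuples on the left: for every symmetric ternary structure $\bA$, the problem $\bA$ vs.~\textsc{Not-All-Equal} is \NP-hard if some substructure of $\bA$ has an incidence matrix of full column rank, and it is tractable otherwise. Our hardness proofs use the recent 2-to-1 theorem with perfect completeness.
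\end{abstract}

\section{Introduction}

Fix a palette of colours, take a 3-uniform hypergraph, and ask:
\begin{center}
\emph{Can the vertices be coloured so that\\ every hyperedge sees exactly two colours?}
\end{center}
With a palette of size two, this is the \NP-hard problem \textsc{Not-All-Equal Sat}. A suitable promise makes it easy. If the hypergraph has a \textsc{1-in-3} assignment, we can solve the equations $x+y+z=1$, one per hyperedge, over the integers and colour the vertices by sign~\cite{BG21}. With three colours, a solution of the same equations modulo $3$ is already an answer. This paper determines, in two broad settings, which promises are of any help.

The natural language for this question is that of \emph{Promise Constraint Satisfaction Problems} (PCSPs)~\cite{BG21,BBKO21}. We write $\bX\to\bA$ if there is a homomorphism from the structure $\bX$ to the structure $\bA$. For $\bA\to\bB$, the problem $\PCSP(\bA,\bB)$ is to distinguish instances with $\bX\to\bA$ from instances with $\bX\not\to\bB$. Our structures have one ternary relation. Such a structure is \emph{symmetric} if its relation is closed under permuting entries, and \emph{rainbow-free} if no tuple has three distinct entries. The symmetric rainbow-free structures are those of the form
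\[
\HG=(V;\{(x,x,y),(x,y,x),(y,x,x)\mid (x,y)\in E\})
\]
for a digraph $\bG=(V,E)$~\cite{BBB21}. One directed edge gives \textsc{1-in-3}. If $\bD_i$ denotes the directed cycle of length $i$, then $\HD_2=\NAE$, while $\HD_3$ is the equation $x+y+z=1$ over $\Z_3$. We write $\bZ$ for the same equation over $\Z$.

Ciardo, Kozik, Krokhin, Nakajima, and \v{Z}ivn\'y~\cite{CKKNZ} classified $\PCSP(\HG,\HH)$ in two cases. When $\bG$ is a single edge, tractability is governed by the presence of a directed cycle of length at most $3$ in $\bH$. When $\bH=\bD_2$, it is governed by whether $\bG$ is \emph{balanced}, i.e., whether all its oriented cycles have net length zero. They posed the problem of showing that, for arbitrary $\bG$ and $\bH$, the only nontrivial source of tractability is a sandwich $\HG\to\bC\to\HH$ with $\bC\in\{\bZ,\HD_1,\HD_3\}$. Our first result confirms this, and settles both problems stated in~\cite[Section~5]{CKKNZ}.

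\begin{theorem}\label{thm:main1}
Let $\bG\to\bH$ be digraphs. Then $\PCSP(\HG,\HH)$ is tractable if
\begin{enumerate}
\item $\bG$ has no edges or $\bH$ has a loop, or
\item $\bG$ is balanced and $\bD_2\to\bH$, or
\item $\bG\to\bD_3\to\bH$,
\end{enumerate}
and it is \NP-hard otherwise.
\end{theorem}

The other direction proposed in~\cite{CKKNZ} is to leave the class of symmetric rainbow-free structures. We allow rainbow tuples on the left. Say that $\bA$ has \emph{full rank} if the system of equations $x_a+x_b+x_c=0$, one for each tuple $(a,b,c)$ of $\bA$, has no nonzero rational solution. This turns out to be the right generalisation of an unbalanced cycle.

\begin{theorem}\label{thm:main2}
Let $\bA$ be a symmetric structure with a nonempty relation, let $\bH$ be a digraph with no loop and no directed cycle of length $3$, and let $\bA\to\HH$. Then $\PCSP(\bA,\HH)$ is tractable if $\bD_2\to\bH$ and no substructure of $\bA$ has full rank, and it is \NP-hard otherwise.
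\end{theorem}

Taking $\bH=\bD_2$ classifies $\PCSP(\bA,\NAE)$ for \emph{every} symmetric ternary $\bA$. In both theorems, the algorithms solve the search version and hardness holds for the decision version. In Section~\ref{sec:future} we show that the obvious common generalisation of the two theorems is false, unless $\textsf{P}=\NP$.

\paragraph{Related work.}
Besides the two cases above, \cite{CKKNZ} covers the case of balanced $\bG$ and the case of bipartite $\bH$. It also observes that the case $\bD_2\to\bG$ follows from~\cite{DRS05}. Boolean left-hand sides were studied in~\cite{BZ22}, functional right-hand sides in~\cite{NZ24}, and \textsc{1-in-3} against three-element structures in~\cite{BBB21,KV}. Banakh, Barsukov, and Nakajima~\cite{BBN26} proved hardness for all symmetric \emph{reconfigurable} left-hand sides, assuming the Rich 2-to-1 Conjecture. This does not apply to $\HD_i$ for any $i\geq3$.

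Nakajima, Verwimp, and \v{Z}ivn\'y~\cite{NVZ26} gave a peeling algorithm for relations that embed into Abelian groups. The tractability part of Theorem~\ref{thm:main2} is an instance of it, and the underlying linear algebra goes back to Seymour~\cite{Sey74}. Our contribution is thus on the hardness side. Their algorithm also shows that Theorem~\ref{thm:main1} is delicate. The structure $\HD_4$ is the equation $x+y+z=0$ on $\Z_5\setminus\{0\}$, so by~\cite{NVZ26} any instance mapping to it can be efficiently 4-coloured without monochromatic hyperedges. By Theorem~\ref{thm:main1}, forbidding rainbow hyperedges as well makes the task \NP-hard for every palette.

We use two deep results as black boxes. One is the inverse theorem for 3-wise correlations of Bhangale, Khot, and Minzer~\cite{BKM4}. The other is the \NP-hardness of 2-to-1 games with perfect completeness, proved in a recent preprint of OpenAI~\cite{OAI}. All our hardness proofs rest on the latter. The 4-to-1 theorem of Fei, Minzer, and Wang~\cite{FMW26} does not suffice for our argument.

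\medskip
After the preliminaries in Section~\ref{sec:prelims}, we derive Theorems~\ref{thm:main1} and~\ref{thm:main2} from a single hardness theorem in Sections~\ref{sec:both} and~\ref{sec:rainbow}. That theorem is proved in Section~\ref{sec:hard}.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Structures.}
Apart from $\bZ$, a structure $\bA=(A;R)$ has a finite nonempty domain. Substructures are induced. We call $\bA$ \emph{connected} if the graph joining any two elements that occur in a common tuple is connected. A map $\psi$ from $A$ to an Abelian group is \emph{zero-sum} if $\psi(a)+\psi(b)+\psi(c)=0$ for all $(a,b,c)\in R$. If $\bA$ has full rank, then the only zero-sum map to $\R$ is $0$, and the zero-sum maps to $\R/\Z$ form a finite group. A \emph{$\Z_3$-embedding} is a nonconstant map $\psi:A\to\Z_3$ for which $\psi(a)+\psi(b)+\psi(c)$ is constant on $R$.

\begin{lemma}\label{lem:basic}
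Let $\bA$ be symmetric and connected, with $R\neq\emptyset$.
\begin{enumerate}
\item The bipartite graph on two copies of $A$ with edges $\{(a,b)\mid(a,b,c)\in R\}$ is connected.
\item Let $\psi_1,\psi_2,\psi_3$ map $A$ to $\R$, or to $\R/\Z$. If $\psi_1(a)+\psi_2(b)+\psi_3(c)$ is constant on $R$, then each $\psi_r$ is a zero-sum map plus a constant.
\end{enumerate}
\end{lemma}
\begin{proof}
The graph in (i) is the bipartite double cover of a connected graph with a closed walk of length $3$. For (ii), comparing $(a,b,c)$ with $(b,a,c)$ shows that $\psi_1-\psi_2$ is constant, and likewise $\psi_1-\psi_3$. Hence $\psi_1$ has the same sum on all tuples, and we subtract a third of this sum.
\end{proof}

A triple is \emph{proper} if it has exactly two distinct entries. If $\bH$ is loopless, all tuples of $\HH$ are proper. We shall use the following observation twice. Let $k\neq k'$, and let $\sigma$ be the transposition of $k$ and $k'$. Then
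\begin{equation}\label{eq:swap}
(k,j,l)\text{ and }(k',j,l)\text{ are proper}\quad\Longrightarrow\quad j=\sigma(l).
\end{equation}
Indeed, either $j=l\notin\{k,k'\}$ or $\{j,l\}=\{k,k'\}$.

\paragraph{Polymorphisms.}
For a finite set $\Omega$, a map $f:A^\Omega\to B$ is a \emph{polymorphism} of $(\bA,\bB)$ if $(f(x),f(y),f(z))$ is a tuple of $\bB$ whenever $(x_\omega,y_\omega,z_\omega)\in R$ for all $\omega\in\Omega$. For $\pi:\Omega\to\Omega'$, the \emph{minor} $f^\pi(x)=f(x\circ\pi)$ is again a polymorphism. We call $\pi$ \emph{2-to-1} if every element of $\Omega'$ has exactly two preimages.

\paragraph{\NP-hardness.}
A \emph{2-to-1 game} is a bipartite multigraph with a 2-to-1 map $\pi_e:[2m]\to[m]$ on each edge $e$. A labelling gives the left vertices labels in $[2m]$ and the right vertices labels in $[m]$. It satisfies $e=(u,v)$ if $\pi_e$ maps the label of $u$ to that of $v$.

\begin{theorem}[{\cite[Theorem~1.1]{OAI}}]\label{thm:2to1}
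For every $\delta>0$ there is $m$ such that it is \NP-hard to distinguish 2-to-1 games in which some labelling satisfies all edges from those in which every labelling satisfies at most a $\delta$ fraction of them.
\end{theorem}

\paragraph{Digraphs.}
A balanced digraph $\bG$ maps to a directed path, and hence to $\bD_3$. It also satisfies $\HG\to\bZ\to\HD_2$~\cite{CKKNZ}. A loopless digraph is \emph{semicomplete} if any two vertices are joined in at least one direction. In such a digraph, a shortest directed cycle has length at most $3$. By Moon's theorem, a strongly connected semicomplete digraph on at least three vertices contains $\bD_3$; see~\cite{BJG}.

\paragraph{Product spaces.}
Degrees of functions on a finite product space refer to the Efron--Stein decomposition. The influence of a coordinate is $\Inf_\omega(P)=\|P-\E_\omega P\|_2^2$. For a fixed base space and bounded degree, we have $\sum_\omega\Inf_\omega(P)=O(\|P\|_2^2)$ and, by hypercontractivity, $\|P\|_4=O(\|P\|_2)$; see~\cite{OD14}.

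A distribution on a finite set $\Sigma_1\times\dots\times\Sigma_m$ is \emph{nondegenerate} if a sum $\sum_r\psi_r(x_r)$ of real functions is almost surely constant only when every summand is. For $m=2$ this says that the support is a connected bipartite graph, and we call the pair \emph{connected}. A connected pair has maximal correlation $\lambda<1$. In its powers, components of different degrees are uncorrelated, and components of degree $d$ have correlation at most $\lambda^d$~\cite{Mos10}. We need three further results.

\begin{theorem}[Invariance principle~\cite{MOO10,Mos10}, {\cite[Theorem~3.4]{IM12}}]\label{thm:inv}
Fix a finite probability space, numbers $d,K,\varepsilon>0$, and a Lipschitz map $\Psi:\R^m\to\R$. There is $\tau>0$ with the following property. Let $P_1,\dots,P_m$ be functions on a power of the space, of degree at most $d$, norm at most $K$, and influences at most $\tau$. Write them as multilinear polynomials in an orthonormal basis of the mean-zero functions of each coordinate. Then replacing the basis functions with independent standard Gaussians changes $\E\Psi(P_1,\dots,P_m)$ by at most $\varepsilon$.
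\end{theorem}

\begin{theorem}[{\cite[Theorem~1]{CDP15}}]\label{thm:holder}
Let $G_1,\dots,G_m$ be jointly Gaussian vectors, each of them standard, whose joint covariance matrix is at least $\eta I$ for some $\eta>0$. Then $\E\prod_rh_r(G_r)\geq\prod_r(\E h_r(G_r)^\eta)^{1/\eta}$ for all nonnegative measurable $h_r$.
\end{theorem}

\begin{theorem}[\cite{BKM4}]\label{thm:bkm}
Let $\rho$ be a distribution on $\Sigma_1\times\Sigma_2\times\Sigma_3$ in which every pair of components is connected. An \emph{embedding} of $\rho$ into an Abelian group is a triple of maps with $\psi_1(x)+\psi_2(y)+\psi_3(z)=0$ on the support. Suppose that all embeddings into $\Z$ consist of constant maps. Then for every $\varepsilon>0$ there are $d,\delta>0$ such that the following holds for all $n$. If $g_1,g_2,g_3$ are bounded by $1$ and $|\E_{\rho^n}g_1(x)g_2(y)g_3(z)|\geq\varepsilon$, then
\[
\Big|\E\,g_1(x)L(x)\prod_{i=1}^n\theta_i(\psi_1(x_i))\Big|\geq\delta
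\]
for some $L$ of degree at most $d$ with $\|L\|_2\leq1$, some embedding $(\psi_1,\psi_2,\psi_3)$ into a finite Abelian group, and some characters $\theta_i$ of that group.
\end{theorem}

\section{Breaking the promise from both sides}\label{sec:both}

All our hardness results come from the following statement.

\begin{theorem}\label{thm:hard}
Let $\bA$ be symmetric with a nonempty relation, let $\bH$ be loopless, and let $\bA\to\HH$. Then $\PCSP(\bA,\HH)$ is \NP-hard in each of the following cases:
\begin{enumerate}
\item $\bH$ contains neither $\bD_2$ nor $\bD_3$;
\item $\bA$ is connected and has full rank, and $\bH$ does not contain $\bD_3$;
\item $\bA$ is connected, has full rank, and has no $\Z_3$-embedding.
\end{enumerate}
\end{theorem}

Case (i) follows from~\cite{CKKNZ} unless all tuples of $\bA$ are rainbow. We shall freely use that $\PCSP(\bA',\HH)$ reduces to $\PCSP(\bA,\HH)$ whenever $\bA'\to\bA$.

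\begin{proof}[Proof of tractability in Theorem~\ref{thm:main1}]
Case (i) is trivial. In case (ii) we have $\HG\to\bZ\to\HD_2\to\HH$, and in case (iii) we have $\HG\to\HD_3\to\HH$. So it suffices to solve linear equations over $\Z$ or over $\Z_3$, as noted in~\cite{CKKNZ}.
\end{proof}

\begin{proof}[Proof of hardness in Theorem~\ref{thm:main1}]
We may assume that $\bG$ has an edge and $\bH$ is loopless. If $\bG$ is balanced, then $\bG\to\bD_3$. Hence $\bH$ contains neither $\bD_2$ nor $\bD_3$, and Theorem~\ref{thm:hard}(i) applies.

Otherwise, let $\bC$ be an unbalanced component of $\bG$. If $\bG\not\to\bD_3$, choose it so that $\bC\not\to\bD_3$. A zero-sum map $\psi$ from $\HC$ to $\Q$ satisfies $\psi(b)=-2\psi(a)$ on every edge $(a,b)$. Going around an oriented cycle of net length $d\neq0$ gives $\psi(a)=(-2)^d\psi(a)$. So $\psi$ vanishes on that cycle, and therefore everywhere. Thus $\HC$ is connected and has full rank.

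If $\bG\to\bD_3$, then $\bH$ does not contain $\bD_3$, and Theorem~\ref{thm:hard}(ii) applies to $\HC$. Suppose instead that $\bC\not\to\bD_3$. A $\Z_3$-embedding $\psi$ of $\HC$ with sum $\kappa$ would satisfy $\psi(b)=\psi(a)+\kappa$ on every edge. For $\kappa=0$ it would be constant, and for $\kappa\neq0$ the map $\kappa\psi$ would be a homomorphism to $\bD_3$. So there is no such embedding, and Theorem~\ref{thm:hard}(iii) applies.
\end{proof}

\section{Breaking the promise with rainbow tuples}\label{sec:rainbow}

\begin{proof}[Proof of tractability in Theorem~\ref{thm:main2}]
We run the peeling algorithm of~\cite{NVZ26}. Let $\bX\to\bA$. The substructure of $\bA$ on the image of $\bX$ has a nonzero rational zero-sum map, and this pulls back to $\bX$. So Gaussian elimination finds a nonzero zero-sum map $\psi:X\to\Q$. Give colour $1$ to the variables with $\psi>0$ and colour $0$ to those with $\psi<0$. Every tuple containing a coloured variable now contains both colours. Recursing on the zero set of $\psi$ yields $\bX\to\NAE\to\HH$. If some step finds no $\psi$, then $\bX\not\to\bA$.
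\end{proof}

\begin{proof}[Proof of hardness in Theorem~\ref{thm:main2}]
If $\bD_2\not\to\bH$, use Theorem~\ref{thm:hard}(i). If a substructure of $\bA$ has full rank, then so does each of its connected components. Apply Theorem~\ref{thm:hard}(ii) to one of them.
\end{proof}

\section{Proof of hardness}\label{sec:hard}

In this section we prove Theorem~\ref{thm:hard}. Fix $\bA$ and $\bH$ as in its statement, and call the vertices of $\bH$ \emph{colours}. We identify the colours with the standard basis vectors of a Euclidean space, so that the expectation of a colour is its distribution.

The plan is as follows. If the problem is not \NP-hard, we obtain an infinite chain of 2-to-1 minors in which consecutive polymorphisms have no distinguished coordinate in common (Sections~\ref{sec:red} and~\ref{sec:limit}). Full rank forces a polymorphism to be, on part of its domain, a function of individual coordinates and finitely many linear forms (Section~\ref{sec:det}). We transfer this property to inputs that use only two adjacent tuples of $\bA$ (Section~\ref{sec:trees}). On such inputs a polymorphism can be compared directly with its minor, and descending the chain gives a contradiction (Section~\ref{sec:descent}).

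\subsection{Reduction}\label{sec:red}

The following criterion is a 2-to-1 analogue of the chain condition of~\cite{BWZ21} and the injective condition of~\cite{BK24}. Its proof uses the standard constructions of smooth and layered games~\cite{Khot02,DGKR05}.

\begin{proposition}\label{prop:red}
Let $k,\ell\geq1$, and let $\Lambda$ assign to every polymorphism of $(\bA,\HH)$ a set of at most $k$ of its coordinates. Consider chains $f_0,\dots,f_\ell$ of polymorphisms with $f_{i+1}=f_i^{\pi_i}$, where each $\pi_i$ is 2-to-1 and is injective on $\Lambda(f_i)$. If every such chain has an index $i$ with $\pi_i(\Lambda(f_i))\cap\Lambda(f_{i+1})\neq\emptyset$, then $\PCSP(\bA,\HH)$ is \NP-hard.
\end{proposition}
\begin{proof}
We reduce from Theorem~\ref{thm:2to1} with $\delta<1/(2\ell k^2)$. Put $n=\ell+2\ell k^2$. For every $n$-tuple $p$ of vertices of the game, let $\Omega_p$ be the product of their label sets, and take a copy of the power $\bA^{\Omega_p}$. Suppose that $p'$ arises from $p$ by replacing one entry $u$ with $v$, where $e=(u,v)$ is an edge. Applying $\pi_e$ in that position gives a 2-to-1 map $\pi:\Omega_p\to\Omega_{p'}$. We identify each $x\in A^{\Omega_{p'}}$ with $x\circ\pi\in A^{\Omega_p}$. The resulting instance $\bX$ has polynomial size. If some labelling satisfies all edges, then evaluation at its labels is a homomorphism $\bX\to\bA$.

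Conversely, a homomorphism $\bX\to\HH$ gives polymorphisms $f_p$ with $f_{p'}=f_p^\pi$. Choose independent random edges $e_1,\dots,e_n$ and a random sequence of distinct positions $j_1,\dots,j_\ell$. Let $p_i$ consist of the right ends of the edges in positions $j_1,\dots,j_i$ and the left ends of the others. This gives a chain $f_i=f_{p_i}$.

Two elements of $\Lambda(f_i)$ can be merged by $\pi_i$ only if they differ exactly in position $j_{i+1}$. Given $p_i$, that position is uniform among $n-i$ possibilities. So injectivity fails somewhere with probability at most $\ell k^2/(n-\ell)=1/2$. Hence, for some $i$, the sets $\pi_i(\Lambda(f_i))$ and $\Lambda(f_{i+1})$ meet with probability at least $1/(2\ell)$. Fix the positions and all edges except $e_{j_{i+1}}=(u,v)$ so that this bound persists. Now $f_i$ depends only on $u$, and $f_{i+1}$ only on $v$. Label each vertex by entry $j_{i+1}$ of a random element of its set. In expectation this satisfies at least a $1/(2\ell k^2)$ fraction of the edges, which exceeds $\delta$.
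\end{proof}

\subsection{Passing to the limit}\label{sec:limit}

To avoid tracking error terms, we work in ultraproducts along a fixed nonprincipal ultrafilter; see~\cite{Loeb75,ES12}. Let $\Omega$ be an ultraproduct of finite sets $\Omega_N$, and let $(\Sigma,\mu)$ be a finite probability space. We write $\Sigma^\Omega$ for the ultraproduct of the product spaces $\Sigma^{\Omega_N}$, equipped with the Loeb measure. A random element of it is a \emph{word drawn from $\mu$}. Ultraproducts of sets and functions are called \emph{internal}. Recall that a bounded measurable function is almost everywhere the standard part of a bounded internal function, and that an infinite internal set is uncountable.

Let $\cJ$ be the $\sigma$-algebra generated by the individual coordinates $x_\omega$, $\omega\in\Omega$. These are independent, with law $\mu$. This $\sigma$-algebra is far from everything: for example, the parity of infinitely many coordinates of a Boolean word is independent of it. Each $\E[g\mid\cJ]$ depends on countably many coordinates. In any argument we fix a large enough countable set of coordinates and call an assignment to it a \emph{cell}. Probabilities ``in a cell'' are thus probabilities conditioned on $\cJ$. If $x$ is a component of a word $(x,y,z)$, a function of $x$ has the same law in the joint cell as in the cell of $x$.

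A \emph{low-degree} function is the standard part of an internal function of finite degree and finite norm. Let $x^\varepsilon$ be obtained from $x$ by resampling each coordinate with probability $\varepsilon$. By the Efron--Stein decomposition, the $L^2$-closure of the low-degree functions consists of those $g$ with $\E(g(x)-g(x^\varepsilon))^2\to0$ as $\varepsilon\to0$. This closed subspace contains the constants and is closed under absolute values. It therefore equals $L^2(\cL)$ for a $\sigma$-algebra $\cL\supseteq\cJ$.

The next lemma is a limit form of a standard application of the invariance principle, cf.~\cite{DMR09,Mos10}.

\begin{lemma}[Hitting]\label{lem:hit}
Let the words $x_1,\dots,x_m$ be drawn jointly from a nondegenerate distribution. There is $C\geq1$, depending only on the distribution, such that
\[
\E\Big[\prod_rg_r(x_r)\,\Big|\,\cJ\Big]\geq\prod_r\E[g_r(x_r)\mid\cJ]^C
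\]
almost surely, for all $\cL$-measurable $g_r:\Sigma_r^\Omega\to[0,1]$. For $m=2$, this holds for all measurable $g_r:\Sigma_r^\Omega\to[0,1]$.
\end{lemma}
\begin{proof}
Choose an orthonormal basis of the mean-zero functions on each $\Sigma_r$. By nondegeneracy, the joint covariance matrix of these bases is at least $\eta I$ for some $0<\eta\leq1$. Put $C=1/\eta$. As $h^\eta\geq h$ on $[0,1]$, Theorem~\ref{thm:holder} gives $\E\prod h_r\geq\prod(\E h_r)^C$ for $[0,1]$-valued functions of the corresponding Gaussian vectors.

By approximation in $L^2$, we may assume that $g_r$ is the truncation to $[0,1]$ of a low-degree function $P_r$. Take finite sets $I_1\subseteq I_2\subseteq\cdots$ whose union contains the coordinates of the cells and all the (countably many) coordinates of non-infinitesimal influence. Let $P_r^w$ be the restriction of $P_r$ by a random joint assignment $w$ to $I_n$. By Jensen's inequality and hypercontractivity,
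\[
\E_w\sum_{\omega\notin I_n}\Inf_\omega(P_r^w)^2\leq\sum_{\omega\notin I_n}\|P_r-\E_\omega P_r\|_4^4=O\Big(\max_{\omega\notin I_n}\Inf_\omega(P_r)\Big),
\]
and the standard part of the right-hand side tends to $0$. Also, $\E_w\|P_r^w\|_2^2=\|P_r\|_2^2$. By Theorem~\ref{thm:inv}, the claimed inequality with $I_n$ in place of $\cJ$ holds up to an error that tends to $0$ in probability. Martingale convergence gives the claim.

For a connected pair, a function of one word that is orthogonal to $L^2(\cL)$ is orthogonal to all functions of the other word. Apply this after multiplying by indicators of assignments to finitely many coordinates. It follows that replacing $g_r$ with $\E[g_r\mid\cL]$ changes neither side of the inequality.
\end{proof}

An \emph{additive map} is an internal map $\Phi(x)=\sum_{\omega\in\Omega}\Phi_\omega(x_\omega)$ to a finite Abelian group. Let $\Gamma(\Phi)$ be the subgroup generated by the elements that, for infinitely many $\omega$, have the form $\Phi_\omega(a)-\Phi_\omega(b)$ with $a,b$ in the support of $\mu$.

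\begin{lemma}[Equidistribution]\label{lem:equi}
Conditioned on $\cL$, the value $\Phi(x)$ is uniform on a coset of $\Gamma(\Phi)$, and this coset is determined by the cell. If $(x,y,z)$ is drawn from a distribution whose first two components are connected, and $\Phi,\Phi'$ are additive, then $(\Phi(x),\Phi'(y))$ is likewise uniform on a coset of $\Gamma(\Phi)\times\Gamma(\Phi')$, conditioned on the $\sigma$-algebra $\cL$ of the joint space.
\end{lemma}
\begin{proof}
Modulo $\Gamma(\Phi)$, the map $\Phi$ depends on finitely many coordinates. Let $\theta$ be a character that is nontrivial on $\Gamma(\Phi)$. Then $\theta(\Phi(x))=\prod_\omega\theta(\Phi_\omega(x_\omega))$ has infinitely many nonconstant factors, taken from a finite list. Its values at $x$ and $x^\varepsilon$ are therefore orthogonal for every $\varepsilon>0$, so it is orthogonal to $L^2(\cL)$. This proves the first claim. The second follows in the same way: for a connected pair, $\theta(\Phi_\omega(x_\omega))\theta'(\Phi'_\omega(y_\omega))$ is constant only if both factors are.
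\end{proof}

Thus $\Phi$ splits each cell into $|\Gamma(\Phi)|$ equally likely parts, which we call \emph{atoms}. Let $f$ be an internal colouring of the words. A cell is \emph{$\Phi$-determined} if $f$ is almost surely constant on each of its atoms. The \emph{profile} of a cell is the law, in that cell, of $\E[f\mid\cJ,\Phi]$. In other words, it lists the colour distributions of the atoms without recording which atom has which.

\begin{lemma}[Swapping]\label{lem:swap}
Let $(x,y,z)$ be drawn from a distribution whose first two components are connected. Suppose that each of the three words comes with an internal colouring and an additive map, so that the three colours form a proper triple and the three values sum to zero. Then the following holds in almost every joint cell.

Suppose that the cell of $z$ is determined, and that two colours $k\neq k'$ have positive probability in the atom of $x$ with value $\gamma$. Then the cell of $y$ is determined. Moreover, the colour of its atom with value $\gamma'$ is obtained from the colour of the atom of $z$ with value $-\gamma-\gamma'$ by transposing $k$ and $k'$.
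\end{lemma}
\begin{proof}
Let $j$ have positive probability in the atom $\gamma'$ of $y$, and let $l$ be the colour of the atom $-\gamma-\gamma'$ of $z$. By Lemma~\ref{lem:hit}, with positive probability $x$ and $y$ lie in the given atoms and have colours $k$ and $j$. So $(k,j,l)$ is proper. Likewise $(k',j,l)$ is proper, and~\eqref{eq:swap} applies.
\end{proof}

We can now construct the chain. In cases (ii) and (iii) of Theorem~\ref{thm:hard}, let $\cC$ be the finite group of zero-sum maps $A\to\R/\Z$. In case (i), let $\cC=\{0\}$. A \emph{linear form} is an additive map all of whose coefficients $\Phi_\omega$ lie in $\cC$. A \emph{system} is a finite, possibly empty, tuple of linear forms. A system satisfies $\Phi(x)+\Phi(y)+\Phi(z)=0$ whenever $(x,y,z)$ lies coordinatewise in $R$.

\begin{proposition}\label{prop:chain}
Suppose that $\PCSP(\bA,\HH)$ is not \NP-hard. Then there are, for all $i\geq0$, internal polymorphisms $f_i$ on $A^{\Omega_i}$, internal 2-to-1 maps $\pi_i$ with $f_{i+1}=f_i^{\pi_i}$, and countable sets $J_i\subseteq\Omega_i$, such that
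\begin{enumerate}
\item $\pi_i$ is injective on $J_i$, and $\pi_i(J_i)\cap J_{i+1}=\emptyset$;
\item for every rational distribution $\mu$ on $A$ and every system $\Phi$ on $A^{\Omega_i}$, the profile of $f_i$ depends only on the coordinates in $J_i$.
\end{enumerate}
\end{proposition}
\begin{proof}
Enumerate the rational distributions on $A$. Take a finite polymorphism $f$, a rational $\mu$, and $k\geq1$. Among all vector-valued functions of at most $k$ coordinates and $k$ linear forms, fix one, $F_k$, that is closest to $f$ in $L^2$. Divide the coordinates into classes: each of the chosen coordinates forms its own class, and the others are grouped by their $k$ coefficients. There are at most $k+|\cC|^k$ classes, and $F_k$ is invariant under transpositions within a class. Let $\Lambda_N(f)$ be the union of all classes of size at most $N$, over all $k\leq N$ and the first $N$ distributions. These sets increase with $N$, and their size is bounded in terms of $N$.

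By Proposition~\ref{prop:red}, for each $N$ there is a chain of length $N$ in which every $\pi_i$ is injective on $\Lambda_N(f_i)$ and maps it outside $\Lambda_N(f_{i+1})$. Take the ultraproduct of these chains, and let $J_i=\bigcup_{M\in\mathbb N}\Lambda_M(f_i)$. Then (i) holds.

For (ii), let $F$ be the conditional expectation of $f_i$ given $\cJ$ and all linear forms. The internal functions $F_k$ are still best approximations, so $F_k\to F$ in $L^2$. Let $q=\E[f_i\mid\cJ,\Phi]=\E[F\mid\cJ,\Phi]$. It suffices to show that, for each 1-Lipschitz function $\varphi$, the function $G=\E[\varphi(q)\mid\cJ]$ depends only on $J_i$.

Let $\omega\notin J_i$ and $\varepsilon>0$, and choose $k$ with $\|F-F_k\|_2\leq\varepsilon$. The class of $\omega$ is an infinite internal set. So it contains some $\omega'\neq\omega$ outside the countable set on which $G$ depends. Let $\tau$ exchange these two coordinates. Then $\|F\circ\tau-F\|_2\leq2\varepsilon$. The map $\tau$ preserves the measure and $\cJ$. It also preserves the $\sigma$-algebra generated by $\cJ$ and $\Phi$, since $\Phi\circ\tau-\Phi$ depends on two coordinates. Hence $\|q\circ\tau-q\|_2\leq2\varepsilon$, and so $\|G\circ\tau-G\|_2\leq2\varepsilon$. But $G\circ\tau$ is just $G$ with $x_\omega$ replaced by an independent copy. As $\varepsilon$ was arbitrary, $G$ does not depend on $x_\omega$. This holds for all $\omega\notin J_i$, and Kolmogorov's zero--one law finishes the proof.
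\end{proof}

\subsection{Full rank gives determined cells}\label{sec:det}

The next lemma uses in an essential way that the palette is finite and that rainbow triples are forbidden.

\begin{lemma}\label{lem:profinite}
Let $\Gamma$ be an inverse limit of a sequence of finite Abelian groups, with Haar measure. Let $Q_1,Q_2,Q_3$ be measurable maps from $\Gamma$ to nonempty sets of colours. Suppose that, for almost all $\gamma,\gamma'$, every triple in $Q_1(\gamma)\times Q_2(\gamma')\times Q_3(-\gamma-\gamma')$ is proper. Then, up to a null set, some $Q_r$ is single-valued and constant on the cosets of an open subgroup.
\end{lemma}
\begin{proof}
Suppose not. Say that a colour \emph{occurs} for $Q_r$ on an open set if it lies in $Q_r(\gamma)$ for a positive measure of points $\gamma$ of that set. By compactness, each of $Q_1$ and $Q_2$ has a point such that at least two colours occur on every neighbourhood of it. Translating the three maps by elements with sum zero, we may assume that both points are $0$. Passing to a small open subgroup, we may assume that the set $S_r$ of colours occurring for $Q_r$ is the same on all neighbourhoods of $0$. Then $|S_1|,|S_2|\geq2$.

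Let $\{r,s,t\}=\{1,2,3\}$. We claim that
\begin{equation}\label{eq:atzero}
\text{for almost all $\gamma$, every triple in }S_r\times Q_s(\gamma)\times Q_t(-\gamma)\text{ is proper.}
\end{equation}
Indeed, let $(k,j,l)$ be improper, with $k\in S_r$. The convolution $\beta\mapsto\Pr_\gamma[j\in Q_s(\gamma),\,l\in Q_t(-\beta-\gamma)]$ is continuous. It vanishes for almost all $\beta$ with $k\in Q_r(\beta)$, and hence at $\beta=0$.

Suppose that $|S_r|\geq2$. By~\eqref{eq:swap} and~\eqref{eq:atzero}, we have $|S_s|=|S_t|$, and for almost all $\gamma$ the sets $Q_s(\gamma)=\{j\}$ and $Q_t(-\gamma)=\{l\}$ are singletons with
\[
j=l\notin S_r\qquad\text{or}\qquad\{j,l\}=S_r.
\]
Taking $r=1$ gives $|S_3|\geq2$, so this holds for every $r$. In particular, a colour in one of the sets $S_1,S_2,S_3$ lies in another one as well. So each $S_r$ meets some other $S_s$, and the second alternative gives $|S_r|=2$. The three sets are therefore equal, or they are the three 2-element subsets of a 3-element set. In both cases $S_1\times S_2\times S_3$ contains exactly two improper triples, and they differ in every position. Rename the colours in each $S_r$ so that these triples are $(1,1,1)$ and $(-1,-1,-1)$.

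Now~\eqref{eq:atzero} says that $Q_s(\gamma)=-Q_t(-\gamma)$ almost everywhere, for all $s\neq t$. So the three maps are one and the same odd function. Let $P$ be the set where it equals $1$. Then $P$ has measure $1/2$, and $\gamma+\gamma'\in P$ for almost all $\gamma,\gamma'\in P$. Thus the group of translations that preserve $P$ up to a null set contains almost all of $P$, and hence almost all of $-P$. It is therefore the whole of $\Gamma$. This is impossible for a set of measure $1/2$.
\end{proof}

The counting step in the following proof is a qualitative relative of the mixed invariance principle of~\cite{BKM5}.

\begin{proposition}\label{prop:det}
Let $\bA$ be connected and of full rank. Let $\rho$ be a distribution with support $R$ that is invariant under permuting entries, and let $\mu$ be its marginal. For every internal polymorphism $f$ there is a system $\Phi$ such that, under $\mu$, the $\Phi$-determined cells have positive measure.
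\end{proposition}
\begin{proof}
Draw $(x,y,z)$ from $\rho$. By Lemma~\ref{lem:basic}, $\rho$ is nondegenerate and satisfies the hypotheses of Theorem~\ref{thm:bkm}. The same lemma shows that the product of characters in that theorem is a constant times the exponential of a linear form. Let $\cK$ be generated by $\cL$ and all linear forms. In the limit, Theorem~\ref{thm:bkm} says that $\E g_1(x)g_2(y)g_3(z)=0$ for bounded $g_r$ as soon as $\E[g_r\mid\cK]=0$ for one $r$. Hence $p=\E[f\mid\cK]$ satisfies
\begin{equation}\label{eq:zero}
\E\,p_j(x)p_k(y)p_l(z)=0\qquad\text{for every improper triple of colours }(j,k,l).
\end{equation}

Choose a sequence $\Phi^\infty$ of linear forms such that $p$ is measurable with respect to $\cL$ and $\Phi^\infty$. Let $\Phi^n$ consist of the first $n$ of them, and put
\[
\Gamma_n=\Gamma(\Phi^n),\qquad p^n=\E[f\mid\cL,\Phi^n],\qquad q^n=\E[f\mid\cJ,\Phi^n].
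\]
For a value $\gamma$ of $\Phi^n$, let $P^\gamma=|\Gamma_n|\,\E[f\cdot1_{\Phi^n=\gamma}\mid\cL]$. By Lemma~\ref{lem:equi}, the entries of $P^\gamma$ lie in $[0,1]$ and vanish in cells where $\gamma$ is not attained. On the event $\Phi^n=\gamma$ we have $p^n=P^\gamma$ and $q^n=\E[P^\gamma\mid\cJ]$. Lemmas~\ref{lem:equi} and~\ref{lem:hit} now give
\begin{align*}
\E\,p^n_j(x)p^n_k(y)p^n_l(z)&=|\Gamma_n|^{-2}\sum_{\gamma_1+\gamma_2+\gamma_3=0}\E\,P_j^{\gamma_1}(x)P_k^{\gamma_2}(y)P_l^{\gamma_3}(z)\\
&\geq\E\big[\big(q^n_j(x)q^n_k(y)q^n_l(z)\big)^C\big].
\end{align*}
Let $n\to\infty$ and use~\eqref{eq:zero}. We find that $q=\E[f\mid\cJ,\Phi^\infty]$ satisfies $q_j(x)q_k(y)q_l(z)=0$ almost surely, for every improper $(j,k,l)$.

The function $q$ is a Borel function of the cell and of $\Phi^\infty$. In a joint cell, $(\Phi^\infty(x),\Phi^\infty(y))$ is Haar distributed on a coset of $\Gamma^2$, where $\Gamma=\varprojlim\Gamma_n$. Choose base points with sum zero in the three cosets. Then, in almost every joint cell, the supports of $q(x),q(y),q(z)$ satisfy the hypothesis of Lemma~\ref{lem:profinite}. So one of the three cells is $\Phi^n$-determined for some $n$. As all three words are drawn from $\mu$, some $\Phi^n$ is as required.
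\end{proof}

\subsection{Shrinking the support}\label{sec:trees}

A \emph{tree} is a family of 3-element sets, called \emph{edges}, that can be ordered so that each edge after the first meets the union of the earlier ones in exactly one point. A \emph{bowtie} is a tree with two edges. Our trees come with a map to $A$ that sends every ordering of every edge into $R$. A \emph{weighting} $s$ gives the edges positive rational weights with sum $1$. Let $\rho_s$ be the law of a uniformly random ordering of an edge chosen according to $s$, and let $\mu_s$ be its marginal. We construct distributions on the tree and tacitly push them forward to $A$. This preserves connectedness of pairs.

\begin{proposition}\label{prop:bowtie}
Let $\bA$ be connected and of full rank, and let $f$ be an internal polymorphism. There are a system $\Phi$ and a bowtie such that, for every weighting $s$ of the bowtie, the $\Phi$-determined cells have positive measure under $\mu_s$.
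\end{proposition}
\begin{proof}
As $\bA$ is connected, there is a tree with at least two edges whose ordered edges map onto $R$. Fix a weighting of it, and take $\Phi$ from Proposition~\ref{prop:det}. Call a distribution on $A$ \emph{good} if the $\Phi$-determined cells have positive measure under it. Lemma~\ref{lem:swap} gives the following rule. Suppose that a distribution on $R$ has its first two components connected and its third marginal good. Then one of its first two marginals is good.

Let the edges $t$ and $t'$ meet in the point $a$. To \emph{transfer $\varepsilon$ from $t$ to $t'$ sparing position $r$}, take mass $\varepsilon/3$ from each of the two orderings of $t$ with $a$ in position $r$, and add $\varepsilon/3$ to each of the two such orderings of $t'$. The $r$th marginal is unchanged. The other two marginals change as if weight $\varepsilon$ had moved from $t$ to $t'$.

We first show that if one weighting of a tree gives a good marginal, then all do. Let $\mu_s$ be good. In $\rho_s$, transfer a rational $\varepsilon<s(t)/2$ from $t$ to an adjacent edge, sparing position $3$. The support is unchanged, so the first two components are connected by Lemma~\ref{lem:basic}. The marginals are $\mu_{s'},\mu_{s'},\mu_s$, where $s'$ is the modified weighting. So $\mu_{s'}$ is good. Any two weightings are joined by finitely many such steps: write their difference as a sum of moves between adjacent edges, and perform it in many equal instalments. We may therefore speak of \emph{good trees}.

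Now let $T$ be a good tree with at least three edges. It has two leaf edges $t_1,t_2$, each attached at one point to the tree $T_0=T\setminus\{t_1,t_2\}$. Start from $\rho_s$ for a weighting $s$ of $T_0$. For $r=1,2$, transfer a small rational amount to $t_r$ from an adjacent edge of $T_0$, sparing position $r$. The three marginals now come from weightings of $T\setminus\{t_1\}$, $T\setminus\{t_2\}$, and $T$, respectively. The first two components are connected, since they are connected on $T_0$ and every new point is paired with a point of $T_0$. So one of the trees $T\setminus\{t_r\}$ is good. Repeating this, we reach a good bowtie.
\end{proof}

\subsection{Descending the chain}\label{sec:descent}

The advantage of a bowtie is that any two of its points have a common neighbour. This allows a test in the style of O'Donnell and Wu~\cite{OW09}, in which one query goes to the minor while each of the other two has a product distribution. Call $\mu_s$ \emph{lopsided} if $s$ gives the two edges of the bowtie different weights.

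\begin{lemma}\label{lem:coupling}
For every lopsided $\mu$ there is a distribution of points $(x,y_1,y_2,z_1,z_2)$ of the bowtie such that
\begin{enumerate}
\item $(x,y_1,z_1)$ and $(x,y_2,z_2)$ are orderings of edges;
\item $(y_1,y_2)$ and $(z_1,z_2)$ both have law $\mu\times\mu$, and the law $\mu'$ of $x$ is lopsided;
\item the pairs $(x,(y_1,y_2))$, $(y_1,z_1)$, and $(y_2,z_2)$ are connected.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $a$ be the common point of the two edges. Let $w,w'$ range over the other four points, and let $\bar w$ be the third point of the edge containing $a$ and $w$. Thus $\mu(a)=1/3$ and $\mu(w)=\mu(\bar w)$. As $\mu$ is lopsided, $\sum_w\mu(w)^2>1/9$. So $\lambda=1/(9\sum_w\mu(w)^2)$ lies in $(0,1)$. Take the following distribution.
\[
\begin{array}{c|c|c|l}
x&(y_1,y_2)&(z_1,z_2)&\text{probability}\\\hline
a&(w,w')&(\bar w,\bar w')&\mu(w)\mu(w')\quad(w\neq w')\\
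a&(w,w)&(\bar w,\bar w)&(1-\lambda)\mu(w)^2\\
\bar w&(w,w)&(a,a)&\lambda\mu(w)^2\\
\bar w&(a,a)&(w,w)&\lambda\mu(w)^2\\
\bar w&(a,w)&(w,a)&\mu(w)/3\\
\bar w&(w,a)&(a,w)&\mu(w)/3
\end{array}
\]
Item (i) and the laws of the two pairs can be read off the table. We have $\mu'(w)=2\lambda\mu(w)^2+\frac23\mu(w)$. These numbers are rational, sum to $2/3$, and increase strictly with $\mu(w)$. So $\mu'$ is lopsided. The values $x=a$ and $x=\bar w$ both occur with $(y_1,y_2)=(w,w)$, so the first pair in (iii) is connected. The other two are connected by Lemma~\ref{lem:basic}, as all twelve ordered edges occur.
\end{proof}

Suppose for a contradiction that $\PCSP(\bA,\HH)$ is not \NP-hard, and take the chain from Proposition~\ref{prop:chain}. In cases (ii) and (iii) of Theorem~\ref{thm:hard}, apply Proposition~\ref{prop:bowtie} to $f_0$ to get a bowtie and a system $\Phi^{(0)}$. In case (i), map both edges of a bowtie onto one tuple of $\bA$, and let $\Phi^{(0)}$ be empty. Fix a lopsided $\mu_0$, and put
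\[
\mu_{i+1}=\mu_i',\qquad\Phi^{(i+1)}(x)=\Phi^{(i)}(x\circ\pi_i),\qquad\Gamma_i=\Gamma(\Phi^{(i)}).
\]
From now on, the atoms and profiles of $f_i$ refer to $\mu_i$ and $\Phi^{(i)}$. All $\mu_i$ have the same support, and each coefficient of $\Phi^{(i+1)}$ is the sum of the two coefficients of $\Phi^{(i)}$ in its fibre. Hence $\Gamma_{i+1}\subseteq\Gamma_i$.

Identify $\Omega_i$ with $\Omega_{i+1}\times\{1,2\}$ by means of $\pi_i$, and use Lemma~\ref{lem:coupling} independently on each fibre. This yields a word $x$ on $\Omega_{i+1}$ drawn from $\mu_{i+1}$, and words $y,z$ on $\Omega_i$ drawn from $\mu_i$. We call this the \emph{$i$th test}. The triple $(x\circ\pi_i,y,z)$ lies coordinatewise in $R$. So $(f_{i+1}(x),f_i(y),f_i(z))$ is a tuple of $\HH$, and the values of the systems sum to zero. Viewing $y$ and $z$ as words over $A^2$, we can apply Lemma~\ref{lem:hit} to $(x,y)$, as well as Lemmas~\ref{lem:equi} and~\ref{lem:swap}. The test has two further properties.
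\begin{enumerate}[label=(P\arabic*)]
\item The profile of $x$ is independent of the pair formed by the profiles of $y$ and $z$.
\item If a function of the profile of $y$ almost surely equals a function of the profile of $z$, then both are almost surely constant.
\end{enumerate}
Property (P1) holds because $\pi_i(J_i)\cap J_{i+1}=\emptyset$. For (P2), the pairs $(y_\omega,z_\omega)$ with $\omega\in J_i$ lie in distinct fibres. They are thus independent copies of one connected pair, so the restrictions of $y$ and $z$ to $J_i$ have maximal correlation less than $1$.

\begin{proof}[Proof of Theorem~\ref{thm:hard}(i)]
Let $S_i$ be the set of colours that $f_i$ takes with positive probability. It suffices to find a nonempty set $S$ of colours such that every pair in $S^2$ extends to a tuple of $\HH$ in $S^3$. Such a set induces a semicomplete digraph without sinks, which has a directed cycle of length at most $3$.

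Suppose first that some $k\in S_{i+1}\setminus S_i$ exists. In the $i$th test, let $S_x,S_y,S_z$ be the sets of colours of positive probability in the three cells. If $k\in S_x$ and $j\in S_y$, then by Lemma~\ref{lem:hit} the colours $k$ and $j$ occur together, and the third colour must be $j$. So $k\in S_x$ implies $S_y\subseteq S_z$. By (P1), $S_y\subseteq S_z$ almost surely. These two sets have the same law, so they are equal, and by (P2) they equal $S_i$. Now draw three words from the distribution $\rho_s$ with marginal $\mu_i$. Lemma~\ref{lem:hit} shows that $S=S_i$ works.

Otherwise the sets $S_i$ decrease, so $S_i=S_{i+1}$ for some $i$. By (P1) and Lemma~\ref{lem:hit}, every pair in $S_i^2$ occurs as $(f_{i+1}(x),f_i(y))$ with positive probability in the $i$th test. Again $S=S_i$ works.
\end{proof}

We turn to cases (ii) and (iii). For a word $y$, let $\alpha(y)$ be the colour distribution in its cell. This is a function of the profile. Call $f_i$ \emph{determined} if almost all its cells are determined, and \emph{homogeneous} if, in addition, $\alpha$ is almost surely constant. Viewed as vectors, the colours $X,Y,Z$ of a proper triple satisfy
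\begin{equation}\label{eq:identities}
\langle X,Y\rangle+\langle Y,Z\rangle+\langle Z,X\rangle=1,\qquad X\wedge Y+Y\wedge Z+Z\wedge X=0,
\end{equation}
where $\wedge$ is the exterior product. Both identities involve only pairs. So they pass to expectations whenever the three colours are pairwise independent.

\begin{lemma}\label{lem:step1}
Suppose that the determined cells of $f_i$ have positive measure. Then $f_{i+1}$ is determined or $f_i$ is homogeneous.
\end{lemma}
\begin{proof}
Suppose that $f_{i+1}$ is not determined, and consider the $i$th test. There are colours $k\neq k'$ such that, with positive probability, some atom in the cell of $x$ contains both. This event depends only on the profile of $x$. Let $\sigma$ transpose $k$ and $k'$. The cells of $y$ and $z$ have the same number of atoms. So, on this event, Lemma~\ref{lem:swap} gives the implication
\[
\text{the cell of $z$ is determined}\quad\Longrightarrow\quad\text{the cell of $y$ is determined and }\alpha(y)=\sigma\alpha(z).
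\]
By (P1), the implication holds almost surely. The two cells are determined with the same probability, so almost surely both are or neither is. By (P2), almost surely both are. Then $\alpha(y)=\sigma\alpha(z)$ almost surely, and (P2) shows that $\alpha(y)$ is constant.
\end{proof}

\begin{lemma}\label{lem:step2}
Suppose that $f_i$ and $f_{i+1}$ are determined and that $\Gamma_i=\Gamma_{i+1}$. Then one of them is homogeneous.
\end{lemma}
\begin{proof}
Consider a joint cell of the $i$th test. By Lemma~\ref{lem:equi}, the values of the systems at $x$ and $y$ are independent and uniform on cosets of the same group. The three values sum to zero, so they are pairwise independent, and so are the three colours. Hence $\alpha(x),\alpha(y),\alpha(z)$ almost surely satisfy~\eqref{eq:identities}.

The entries of $\alpha(x)$ are multiples of $1/|\Gamma_i|$. If $f_{i+1}$ is not homogeneous, $\alpha(x)$ therefore takes two values with positive probability. Let $d\neq0$ be their difference. By (P1), both values satisfy~\eqref{eq:identities} with almost every $(\alpha(y),\alpha(z))$. Subtracting, we get
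\[
\langle d,\alpha(y)\rangle=-\langle d,\alpha(z)\rangle,\qquad d\wedge\alpha(y)=d\wedge\alpha(z).
\]
By (P2), both $\langle d,\alpha(y)\rangle$ and $d\wedge\alpha(y)$ are constant. Together they determine $\alpha(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}(ii) and (iii)]
Some $f_i$ is homogeneous. Otherwise Lemma~\ref{lem:step1} would show that $f_1,f_2,\dots$ are all determined. The finite groups $\Gamma_i$ decrease, so Lemma~\ref{lem:step2} would then apply to some $i$, a contradiction.

Take a homogeneous $f_i$, with colour distribution $\alpha$. Draw three words from the distribution $\rho_s$ with marginal $\mu_i$, and let $X,Y,Z$ be their colours. As in Lemma~\ref{lem:step2}, these are pairwise independent in almost every cell. Their law there is always $\alpha$, so they are pairwise independent outright. We show that $\bH$ contains $\bD_3$ and that $\bA$ has a $\Z_3$-embedding, which contradicts both (ii) and (iii).

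Any two colours in the support of $\alpha$ occur together in a tuple. So the support induces a semicomplete digraph. Let $K$ be a strong component of this digraph with no outgoing edges. Almost surely, if two of $X,Y,Z$ lie in $K$, then so does the third, since it is one of the two or an out-neighbour of both. Multiply the first identity in~\eqref{eq:identities} by the indicator of this event and take expectations. This gives
\[
3\sum_{k\in K}\alpha_k^2=\Big(\sum_{k\in K}\alpha_k\Big)^2.
\]
By the Cauchy--Schwarz inequality, $|K|\geq3$. So $\bH$ contains $\bD_3$ by Moon's theorem.

The same identity gives $3\|\alpha\|^2=1$. The entries of $\alpha$ are multiples of $1/|\Gamma_i|$, so $3$ divides $|\Gamma_i|$. Fix $a_0\in A$. The group $\Gamma_i$ is generated by tuples of differences $\psi(a)-\psi(b)$ with $\psi\in\cC$. Hence the finite group $\{\psi-\psi(a_0)\mid\psi\in\cC\}$ has an element of order $3$. This element is a nonconstant map to $\frac13\Z/\Z\cong\Z_3$ with the same sum on all tuples, that is, a $\Z_3$-embedding.
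\end{proof}

\section{Future directions}\label{sec:future}

Among the problems $\PCSP(\bA,\HH)$ with $\bA$ symmetric, our theorems leave open only cases in which $\bA$ has rainbow tuples and $\bH$ contains $\bD_3$. Theorem~\ref{thm:hard}(iii) handles some of these. For connected $\bA$ and loopless $\bH$, one might guess that a substructure of full rank always causes hardness, unless $\bA\to\HD_3\to\HH$. This guess fails, because the two known algorithms can be combined. Let $\mathbf K_3$ be the complete graph on three vertices.

\begin{proposition}\label{prop:example}
There is a connected symmetric $\bA$ with a substructure of full rank such that $\bA\not\to\HD_3$ and $\PCSP(\bA,\HK_3)$ is tractable.
\end{proposition}
\begin{proof}
Take a copy of $\HD_3$ on $\{d_0,d_1,d_2\}$, which has full rank. Add the integers $1,2,3,-1,-2,-4$, a further element $r$, and all permutations of the tuples
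\[
(1,1,-2),\quad(-1,-1,2),\quad(2,2,-4),\quad(-1,-2,3),\quad(1,3,-4),\quad(d_0,1,r).
\]
A homomorphism to $\HD_3$ would give every tuple the sum $1$ modulo $3$. Combining the first five tuples with coefficients $1,-1,-1,-1,1$ would then give $0=-1$.

The structure has two useful zero-sum maps. The map $\psi$ to $\Q$ fixes the integers, sends $r$ to $-1$, and sends each $d_i$ to $0$. The map $\theta$ to $\Z_9$ sends the integers to $0$, sends $r$ to $-1$, and sends $d_i$ to $1-3i$.

Given $\bX\to\bA$, compute a rational zero-sum map $\psi'$ on $\bX$ with the smallest possible zero set $Z$. Pulling back $\psi$ shows that the promised homomorphism sends $Z$ into $\{d_0,d_1,d_2\}$. Pulling back $\theta$ then shows that $\bX$ has a zero-sum map $\theta'$ to $\Z_9$ with $\theta'\equiv1\pmod3$ on $Z$. We find one by solving linear equations. For small $\varepsilon>0$, the zero-sum map $\zeta=\theta'/9+\varepsilon\psi'$ to $\R/\Z$ avoids $0$, $\frac13$, and $\frac23$. Colour by $\lfloor3\zeta\rfloor\in\Z_3$, a partition into thirds that also appears in~\cite{NVZ26}. On each tuple, the fractional parts of $3\zeta$ sum to $1$ or $2$. So the colours have a nonzero sum in $\Z_3$, which means that they form a proper triple.
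\end{proof}

\begin{problem}
Classify $\PCSP(\bA,\HK_3)$ for all symmetric $\bA$.
\end{problem}

Finally, the results of~\cite{CKKNZ} need only classical sources of hardness, whereas we have relied on Theorem~\ref{thm:2to1}. It would be interesting to know whether this is necessary.

\begin{problem}
Prove Theorems~\ref{thm:main1} and~\ref{thm:main2} by a reduction from Label Cover with unbounded fibres.
\end{problem}

\end{document}
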